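# A short proof that the polyhedral clinching auction is Pareto efficient beyond hard budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel, Mirrokni and Paes Leme proved that the polyhedral clinching auction is truthful, individually rational and Pareto efficient for every polymatroid and all concave ability-to-pay constraints. We give a short proof from the definitions. It tracks a single convex set, the maximal allocations that respect the current demands. This set only shrinks, and clinching gives each agent her minimum over it. Averaging the minimizers yields the tight sets, and Pareto efficiency follows as in the first welfare theorem. Submodularity is used in exactly one inequality.

## 1. The theorem

Let $N=\{1,\dots,n\}$ and write $y(S)=\sum_{i\in S}y_i$. The feasible allocations form a polymatroid
$$P=\{y\in\mathbb R^N_+ : y(S)\le f(S)\text{ for all }S\subseteq N\},$$
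where $f$ is monotone and submodular and $f(\emptyset)=0$.

Agent $i$ has a private value $v_i\ge0$ and a public concave nondecreasing function $\alpha_i:\mathbb R_+\to\mathbb R_+$ with $\alpha_i(0)=0$. It may jump at $0$, as a hard budget does. Receiving $x_i$ and paying $\pi_i$ is *admissible* if $\pi_i\le\alpha_i(x_i)$. Her utility is then $v_ix_i-\pi_i$, and otherwise it is $-\infty$.

An outcome is *Pareto efficient* if no feasible admissible outcome weakly increases every utility and the revenue $\pi(N)$ while strictly increasing one of them.

**The auction** [5, Algorithm 2]. Fix $\varepsilon>0$. The allocation $x$, payments $\pi$ and prices $p$ start at $0$. At every moment the *demand* $d_i\in[0,\infty]$ of agent $i$ is
$$
d_i=\begin{cases}\sup\{z\ge0:\ \pi_i+p_iz\le\alpha_i(x_i+z)\}&\text{if }p_i<v_i,\\ 0&\text{otherwise.}\end{cases}\tag{1}
$$
Let $R=\{z\ge 0: x+z\in P,\ z\le d\}$. An amount $t\ge0$ is *safe* for $i$ if giving it to her does not restrict the others:
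$$\{z_{-i}:(t,z_{-i})\in R\}=\{z_{-i}:(0,z_{-i})\in R\}.$$
Each round $0,1,2,\dots$ has two steps.

1. **Clinch.** Simultaneously, each agent $i$ buys her largest safe amount $\delta_i$. Thus $x_i$ increases by $\delta_i$ and $\pi_i$ by $p_i\delta_i$.
2. **Raise.** The price of the next agent in cyclic order increases by $\varepsilon$.

The auction stops when $d=0$ after a clinching step. Its outcome is denoted $(x^*,\pi^*)$.

**Theorem** (Goel, Mirrokni and Paes Leme [5, Theorems 4.2 and 4.6]). *The auction terminates with a feasible admissible outcome, and it is truthful and individually rational. If every $v_i$ is a multiple of $\varepsilon$, the outcome is Pareto efficient.*

The hypothesis on the values is part of Assumption 3.1 of [5]. That assumption also requires the slopes $\lim_{s\downarrow0}\alpha_i(s)/s$ to be multiples of $\varepsilon$, which we do not need.

## 2. Earlier proofs and what is new

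Clinching is due to Ausubel [1]. Dobzinski, Lavi and Nisan [2] adapted it to hard budgets. Goel, Mirrokni and Paes Leme extended it to polymatroids [4] and then to concave constraints [5].

The proof in [5] develops formulas for the submodular function of $R$, a notion of saturation, a decomposition lemma and three invariants. From these it derives two structural lemmas, on tight sets and on agents who drop out together. It ends with a case analysis of the reasons for dropping out.

The later treatments I know of keep this structure.

- Hirai and Sato [6] extend the theorem to two-sided markets, using dropping prices, the same cases and the chain of tight sets.
- Sato [8] simplifies the formula for the submodular function of $R$ and uses the chain to prove welfare guarantees.
- Hirai and Sato [7] prove a tight sets lemma for indivisible goods and hard budgets, again through saturation.

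**What is new is the proof.** It has three steps.

1. One geometric invariant (Lemma 2) is read directly from the definition of a safe amount. It replaces the submodular formulas and the three invariants.
2. An averaging argument (Lemma 3) proves the tight sets lemma in a few lines. It replaces saturation, the decomposition lemma and the induction over drop-outs.
3. The conclusion uses only the rounds in which all prices agree. This removes the lemma on agents dropping out together, the classification of drop-outs and the assumption on slopes.

Several ingredients are not new. Lemma 1 is Edmonds' defining property of polymatroids [3]. The vector $x+d$ appears in [4, 5], and Lemma 2(a) is a geometric counterpart of the clinching formula there. The statement of Lemma 3 and the idea of summing inequalities like (4) come from [5]. The truthfulness argument is the standard one [1, 2, 4].

Section 3 proves all of these ingredients and relies on no result from the papers cited. Section 4 contains two by-products that the theorem does not need.

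## 3. The proof

### 3.1 Preliminaries

For $c\in[0,\infty]^N$, let $P(c)=\{y\in P:y\le c\}$, and let $M(c)$ be the set of its coordinatewise maximal points. The set $P(c)$ is compact and down-closed in $\mathbb R^N_+$. So it consists exactly of the nonnegative vectors that lie below some point of $M(c)$.

**Lemma 1.** *$M(c)$ is the set of maximizers of $y(N)$ on $P(c)$. In particular, it is nonempty, compact and convex.*

*Proof.* A maximizer is clearly maximal. Conversely, let $y$ be maximal, and call $A\subseteq N$ tight if $y(A)=f(A)$. If $A$ and $B$ are tight, then so is $A\cup B$, because
$$f(A\cup B)\le f(A)+f(B)-f(A\cap B)\le y(A)+y(B)-y(A\cap B)=y(A\cup B).$$
So the union $T$ of all tight sets is tight. For $i\notin T$ we have $y_i=c_i$, since otherwise $y_i$ could be increased. Hence every $z\in P(c)$ satisfies $z(N)\le f(T)+c(N\setminus T)=y(N)$. ∎

Next consider the demands. The function $\alpha_i$ is concave, hence continuous on $(0,\infty)$. So if $(x_i,\pi_i)$ is admissible, the set in (1) is a closed interval containing $0$. Buying $\delta_i\le d_i$ at price $p_i$ therefore preserves admissibility and reduces $d_i$ by exactly $\delta_i$. Raising $p_i$ can only reduce $d_i$.

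Thus demands never increase. They all vanish once every price reaches $\max_i v_i$, so the auction terminates. For convenience we let the rounds continue afterwards, which changes neither $x$ nor $\pi$.

From now on, put
$$c=x+d,\qquad M=M(c).$$
A clinching step leaves $c$ unchanged. Raising $p_k$ affects only $c_k$, which does not increase and remains at least $x_k$.

### 3.2 The invariant

**Lemma 2.**

*(a) After each clinching step, $x_i=\min_{y\in M}y_i$ for every $i$.*

*(b) Each step replaces $M$ by a subset of itself.*

*Consequently, $x\in P$ and $x^*\in M$ at all times.*

*Proof.* We prove (a) and (b) while maintaining the property
$$x\le y\quad\text{for all }y\in M.\tag{2}$$
It holds initially, since $x=0$, and it implies $x\in P$.

*Clinching step.* By definition, $t\ge0$ is safe for $i$ exactly when $(x_i+t,y_{-i})\in P(c)$ for every $y\in P(c)$ with $y\ge x$. We claim that this is equivalent to
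$$x_i+t\le y_i\quad\text{for all }y\in M.\tag{3}$$
Suppose $t$ is safe and $y\in M$. By (2) we have $y\ge x$, so $(x_i+t,y_{-i})\in P(c)$. Maximality of $y$ gives $x_i+t\le y_i$.

Conversely, assume (3). Any $y\in P(c)$ lies below some $y'\in M$. Then $(x_i+t,y_{-i})$ also lies below $y'$, so it belongs to $P(c)$.

Hence $\delta_i=\min_{y\in M}y_i-x_i$, which lies in $[0,d_i]$. The step does not change $c$ or $M$, so (a) and (2) hold after it.

*Raising $p_k$.* Let $c'\le c$ be the new vector. By (a), some $y\in M(c)$ has $y_k=x_k\le c'_k$, so $y\in P(c')\subseteq P(c)$. The maximum coordinate sum is therefore the same on $P(c')$ as on $P(c)$. Lemma 1 gives $M(c')\subseteq M(c)$, which proves (b) and preserves (2).

At the end $c=x^*\in P$, so $M=\{x^*\}$. By (b), $x^*$ belongs to every earlier $M$. ∎

### 3.3 Averaging

**Lemma 3.** *Let $S=\{i:d_i>0\}$ after some clinching step. Then $x^*(S)\ge z(S)$ for every $z\in P$.*

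*Proof.* Every $y\in M$ satisfies $x\le y\le c$, so it agrees with $x$ outside $S$. All points of $M$ have the same coordinate sum, and $x^*$ is one of them. Hence $y(S)=x^*(S)$ for all $y\in M$, and therefore $y(S)\le x^*(S)$ for all $y\in P(c)$.

For each $i\in N$, Lemma 2(a) gives a point $y^i\in M$ with $y^i_i=x_i$. Their average $\bar y$ lies in $M$. For $i\in S$ we have $y^i_i<c_i$, so $\bar y_i<c_i$.

Now let $z\in P$. We may assume that $z$ vanishes outside $S$. For small $\eta>0$, the point $(1-\eta)\bar y+\eta z$ then lies in $P(c)$. So
$$(1-\eta)\,x^*(S)+\eta\, z(S)\le x^*(S),$$
that is, $z(S)\le x^*(S)$. ∎

### 3.4 Pareto efficiency

In the clinching step of round $kn$, all prices equal $k\varepsilon$. Let $S_k$ be the set of agents with positive demand after that step. Then $S_0\supseteq S_1\supseteq\cdots$, and these sets are eventually empty. Define
$$w=\varepsilon\sum_{k\ge0}\mathbf 1_{S_k}.$$
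Thus $w_i$ is the first common price at which agent $i$ is left with zero demand. The value $v_i$ is one of the common prices, so $w_i\le v_i$. Summing Lemma 3 over the sets $S_k$, we obtain:

**(W1)** $w\le v$, and $x^*$ maximizes $w\cdot y$ over $y\in P$.

When agent $i$ is left with zero demand at price $w_i$, she already holds her final outcome. So (1) gives:

**(W2)** If $w_i<v_i$, then $\alpha_i(s)<\pi_i^*+w_i(s-x_i^*)$ for all $s>x^*_i$.

Let $(x',\pi')$ be a feasible admissible outcome in which no agent is worse off. We claim that for every $i$,
$$\pi'_i-\pi^*_i\le w_i(x'_i-x^*_i),\tag{4}$$
with strict inequality if $i$ is strictly better off.

If $w_i<v_i$ and $x'_i>x^*_i$, then (4) holds strictly, by (W2) and $\pi'_i\le\alpha_i(x'_i)$. Otherwise $(v_i-w_i)(x'_i-x^*_i)\le0$, and so
$$\pi'_i-\pi^*_i\le v_i(x'_i-x^*_i)\le w_i(x'_i-x^*_i).$$
Here the first inequality says that $i$ is not worse off, and it is strict if she is better off. This proves the claim.

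Summing (4) and applying (W1) gives
$$\pi'(N)-\pi^*(N)\le w\cdot(x'-x^*)\le0.$$
So the revenue cannot rise, and it falls if any agent gains. The outcome is Pareto efficient.

### 3.5 Incentives

Termination, admissibility and feasibility were shown above for arbitrary reports. An agent buys only at prices below her report, which gives individual rationality.

For truthfulness, fix the other reports and compare two reports $b<b'$ of agent $i$. The two runs coincide while $p_i<b$. Afterwards the report $b$ buys nothing, and the report $b'$ buys only at prices in $[b,b')$. These extra purchases cannot help her if her true value is $b$, and cannot hurt her if it is $b'$. So neither overbidding nor underbidding is profitable.

This completes the proof of the theorem. ∎

## 4. Two by-products

### 4.1 The structural lemmas of [5]

Since $\max_{z\in P}z(S)=f(S)$ for a polymatroid [3], Lemma 3 says that $x^*(S)=f(S)$. This is the Structure of Tight Sets Lemma [5, Lemma 4.3]. The other structural lemma [5, Lemma 4.4] follows from the same average.

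**Proposition 4.** *If an agent clinches her entire positive demand, then the immediately preceding price rise took some agent's demand from positive to zero.*

*Proof.* In round $0$ all positive demands are infinite, so nobody clinches such a demand in full.

Take $S$, $y^k$ and $\bar y$ as in Lemma 3, just before $p_k$ rises and $c$ becomes $c'$. Suppose that all agents in $S$ still have positive demand after the rise. For small $\eta>0$, the point $u=(1-\eta)y^k+\eta\bar y$ of $M(c)$ then satisfies $u\le c'$, with $u_i<c'_i$ for all $i\in S$. Thus $u\in M(c')$. By Lemma 2(a), the next clinching step leaves $x_i\le u_i<c'_i$ for every $i\in S$. ∎

### 4.2 Values off the grid

It is remarked in [5] that the grid assumption is harmless in the limit $\varepsilon\to0$. Conditions (W1) and (W2), which are all that Section 3.4 needed for efficiency, give a precise version of this remark. It is an existence statement only.

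**Proposition 5.** *There is a feasible, admissible, truthful, individually rational and Pareto efficient mechanism defined for all $v\in\mathbb R^N_+$.*

*Proof.* Let $v^m$ be $v$ rounded down to multiples of $1/m$. Run the auction on $v^m$ with $\varepsilon=1/m$, obtaining the outcome $(x^m,\pi^m)$ and the vector $w^m$ of Section 3.4. These outcomes are bounded. Let the mechanism output their limit $(x^*,\pi^*)$ along a nonprincipal ultrafilter, the same one for every $v$.

Feasibility, individual rationality and the truthfulness inequalities pass to the limit. So does admissibility: $\alpha_i$ is continuous at $x_i^*$ if $x^*_i>0$, and individual rationality forces $\pi^*_i=0$ if $x^*_i=0$.

For efficiency, fix $v$ and round each coordinate of $w^m$ up to the nearest element of $\{0,v_1,\dots,v_n\}$. Pass to a subsequence along which the outcomes converge to $(x^*,\pi^*)$ and the rounded vector is a constant $w\le v$.

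Each set $\{i:w_i>\theta\}$ with $\theta\ge0$ is one of the sets $S_k$ of the $m$-th run, and $w$ is a nonnegative combination of the indicators of these sets. By Lemma 3, $x^m$ maximizes $w\cdot y$ on $P$. Hence so does $x^*$, which is (W1).

Suppose $w_i<v_i$, and put $g(s)=\alpha_i(s)-w_is$. For large $m$ we have $w^m_i\le w_i<v^m_i$. So (W2) and admissibility for the $m$-th run give
$$g(s)<\pi^m_i-w_ix^m_i\le g(x^m_i)\qquad\text{for all }s>x_i^m.$$
Being concave, $g$ is therefore strictly decreasing on $[x_i^m,\infty)$. Letting $m\to\infty$, we find that on $(x_i^*,\infty)$ the function $g$ is strictly decreasing and at most $\pi^*_i-w_ix^*_i$. It is therefore strictly below this bound there, which is (W2). ∎
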